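\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\diag}{{\rm diag}}

\title{A short proof of the $K$-theoretic bulk-boundary \\ correspondence for Floquet systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Each gap of a Floquet operator determines a loop of unitaries in the bulk algebra. Sadel and Schulz-Baldes expressed the boundary class of this loop through the half-space Floquet operator, and extracted a general theorem on the index and suspension maps. Both results are proved here by writing down a suitable lift. The general theorem follows from one product of $2\times 2$ matrices, and the Floquet version from one identity between functions on the circle. No adiabatic evolution and no deformation of the dynamics is needed.
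\end{abstract}

\section{Introduction}

A periodically driven lattice system can carry protected edge states although all its bands have vanishing Chern numbers. Rudner, Lindner, Berg and Levin \cite{RLBL} traced this to an invariant of the time evolution over a full period. For covariant disordered systems in any dimension, the corresponding bulk-boundary correspondence is due to Sadel and Schulz-Baldes \cite{SS}. Their main result comes in two forms. The one for gapped Floquet operators is recalled as Theorem~\ref{theo-Floquet} below. The other concerns an arbitrary extension of C$^*$-algebras, and we state it with a slightly larger class of lifts. All paths are norm continuous and, unless indicated otherwise, parametrized by $t\in[0,2\pi]$.

\begin{theo}
\label{theo-Abstract}
Let $0\to\Ee\to\Bb\overset{q}{\to}\Aa\to 0$ be an extension of C$^*$-algebras in which $\Aa$ and $\Bb$ have a unit, and let $t\mapsto U(t)\in\Aa$ be a path of unitaries with $U(0)=U(2\pi)=\one$. If $t\mapsto\widehat{U}(t)\in\Bb$ is any path of unitaries with $q(\widehat{U}(t))=U(t)$ and $\widehat{U}(0)=\one$, then $\widehat{U}(2\pi)-\one\in\Ee$ and
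\begin{equation}
\label{eq-Main}
\Theta^{-1}\big(\Ind([t\mapsto U(t)]_1)\big)
\;=\;
[\widehat{U}(2\pi)^*]_1
\;.
\end{equation}
Here $\Ind:K_1(S\Aa)\to K_0(S\Ee)$ is the index map and $\Theta:K_1(\Ee)\to K_0(S\Ee)$ the suspension isomorphism. For differentiable $U(t)$ this applies, in particular, to the solution of
$$
\imath\,\partial_t\widehat{U}(t)\;=\;\widehat{H}(t)\,\widehat{U}(t)\;,
\qquad
\widehat{U}(0)\;=\;\one\;,
$$
where $\widehat{H}(t)\in\Bb$ is a self-adjoint lift of $H(t)=-\imath\,U(t)\partial_tU(t)^*$.
\end{theo}

The sign in \eqref{eq-Main} needs a comment, because Theorem~1 of \cite{SS} is printed without the adjoint. With the conventions of \cite{RLL} the adjoint has to be there, and it is also what the calculation in Section~3 of \cite{SS} produces. The printed formula is exactly \eqref{eq-Main} for the opposite orientation of $\Theta$, see Appendix~\ref{app-sign}.

\vspace{.2cm}

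The proof in \cite{SS} first represents the index by a loop of projections, obtained from a reflection of the lower half-space or from a Halmos dilation. It then inverts $\Theta$ by the adiabatic evolution of this loop \cite[Theorem~4.1.9]{PS}, and identifies the outcome by following two evolution equations along a family of decoupling Hamiltonians. A general gapped Floquet operator is reduced to the identity by a further homotopy and a limit. None of these steps is used here. For Theorem~\ref{theo-Abstract}, we apply $\Theta$ to the right-hand side of \eqref{eq-Main} and find that the resulting loop of projections also represents the index. For Theorem~\ref{theo-Floquet}, we lift the effective Hamiltonian to a function of the half-space Floquet operator instead of truncating it. The end point of the lifted loop is then exactly the adjoint of the desired boundary unitary. The only inputs are the continuous functional calculus and the formulas defining $\Ind$ and the isomorphism $\Theta$. Both proofs are given in Section~\ref{sec-BBC}, and Section~\ref{sec-QW} adds a consequence for quantum walks.

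\vspace{.2cm}

Let us indicate where the ingredients come from. Lifting a loop and taking the end point is the classical connecting map of a fibration, so Theorem~\ref{theo-Abstract} is, up to its sign, what homotopy theory suggests. The matrix product in its proof is adapted from the textbook derivation of the formula for the exponential map \cite[Proposition~12.2.2]{RLL}, which treats the paths $\widehat{U}(t)=e^{\imath ta}$ with $q(a)$ a projection. The contribution of this note is to observe that this device works for every lifted loop and that, with the lift \eqref{eq-Vhat}, it also gives the theorem for a general gap. Graf and Tauber \cite{GT} proved the equality of numerical bulk and edge indices in dimension two by operator estimates, without assuming covariance. Shapiro and Tauber \cite{ST} extended this to mobility gaps and studied functions like $e^{2\pi\imath G_\theta}$ below under the name of stretch functions. These analytic results are neither used nor reproved here.

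\section{Bulk Floquet operators and their loops}
\label{sec-Bulk}

The setting is that of \cite{SS}. Let $\Aa_d$ be the unital C$^*$-algebra of covariant operator families on $\ell^2(\ZM^d,\CM^L)$, see \cite{PS}. A $2\pi$-periodic Hamiltonian $H(t)=H(t)^*\in\Aa_d$ generates the evolution
\begin{equation}
\label{eq-Evol}
\imath\,\partial_tU(t)\;=\;H(t)\,U(t)\;,
\qquad
U(0)\;=\;\one\;,
\end{equation}
with Floquet operator $U=U(2\pi)$. A solution of such an equation means a path satisfying it at all but finitely many times or, for a Bochner integrable Hamiltonian, satisfying it in integrated form.

\vspace{.2cm}

Fix $\theta\in[0,2\pi)$ such that $e^{\imath\theta}$ is not in the spectrum $\sigma(U)$ of $U\in\Aa_d$. The gap containing this point is an arc
$$
\Delta\;=\;\{e^{\imath\varphi}\,:\,a<\varphi<b\}\;,
\qquad
a<\theta<b\leq a+2\pi\;.
$$
With the branch $\log_\theta(e^{\imath\varphi})=\imath\varphi$ for $\varphi\in[\theta-2\pi,\theta)$, the effective Hamiltonian is
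$$
h_\theta\;=\;-\,\frac{1}{2\pi\imath}\,\log_\theta(U)\;\in\;\Aa_d\;.
$$
Evolving with $2H(2t)$ up to time $\pi$ and with $-2h_\theta$ afterwards gives the periodized time evolution
\begin{equation}
\label{eq-V}
V_\theta(t)
\;=\;
\begin{cases}
U(2t)\;, & t\in[0,\pi]\;,\\
e^{2\imath(t-\pi)h_\theta}\,U\;, & t\in[\pi,2\pi]\;.
\end{cases}
\end{equation}
As $U=e^{-2\pi\imath h_\theta}$, this path returns to $\one$ and defines a class $[V_\theta]_1\in K_1(S\Aa_d)$.

\section{Boundary classes for Floquet systems}
\label{sec-BBC}

The operators on the half-space $\ZM^{d-1}\times\NM$ form a unital C$^*$-algebra $T(\Aa_d)$, which contains the edge operators as an ideal \cite{PS}:
\begin{equation}
\label{eq-Toeplitz}
0\;\to\;\Ee_d\;\to\;T(\Aa_d)\;\overset{q}{\to}\;\Aa_d\;\to\;0\;.
\end{equation}
Nothing about these algebras will be used beyond the units and the exactness of \eqref{eq-Toeplitz}. A half-space Hamiltonian is a self-adjoint lift $\widehat{H}(t)\in T(\Aa_d)$ of $H(t)$, for example the Dirichlet restriction plus a time-dependent boundary term. It generates the evolution
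\begin{equation}
\label{eq-EvolHat}
\imath\,\partial_t\widehat{U}(t)\;=\;\widehat{H}(t)\,\widehat{U}(t)\;,
\qquad
\widehat{U}(0)\;=\;\one\;,
\end{equation}
and $\widehat{U}=\widehat{U}(2\pi)$ is the half-space Floquet operator. The differential equations enter only through the following standard fact.

\begin{proposi}
\label{prop-Lift}
Let $q:\Bb\to\Aa$ be a unital $*$-homomorphism of C$^*$-algebras, $\widehat{H}(t)\in\Bb$ self-adjoint and $H(t)=q(\widehat{H}(t))$. Then solutions of \eqref{eq-Evol} and \eqref{eq-EvolHat} are unitary and satisfy $q(\widehat{U}(t))=U(t)$.
\end{proposi}

\noindent {\bf Proof.} The products $U(t)^*U(t)$, $\widehat{U}(t)^*\widehat{U}(t)$ and $U(t)^*q(\widehat{U}(t))$ have vanishing derivative and hence equal $\one$. Thus $\one-U(t)U(t)^*$ and $\one-\widehat{U}(t)\widehat{U}(t)^*$ are paths of projections starting at $0$. They vanish identically because a non-zero projection has norm $1$. Both claims follow.
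\hfill $\Box$

\vspace{.2cm}

As in \cite{SS}, let $G_\theta:\SM^1\to[0,1]$ be smooth apart from a jump at one point outside of $\Delta$, and suppose that its angular derivative $G'_\theta$ is non-negative, supported in $\Delta$ and of integral $1$. So $G_\theta$ rises from $0$ to $1$ across the gap and takes only the values $0$ and $1$ elsewhere. In particular, $e^{2\pi\imath G_\theta}$ is continuous on $\SM^1$. The following is Theorem~2 of \cite{SS}.

\begin{theo}
\label{theo-Floquet}
For every $e^{\imath\theta}\not\in\sigma(U)$ and every such function $G_\theta$, one has in $K_1(\Ee_d)$
$$
\Theta^{-1}\big(\Ind([V_\theta]_1)\big)
\;=\;
[e^{-2\pi\imath\,G_\theta(\widehat{U})}]_1
\;.
$$
\end{theo}

\noindent {\bf Proof.} Set
$$
f(e^{\imath\varphi})
\;=\;
\int_a^\varphi ds\;G'_\theta(e^{\imath s})\;-\;\frac{\varphi}{2\pi}
\;,
\qquad
\varphi\in\RM\;.
$$
The right-hand side is $2\pi$-periodic, so $f$ is a continuous real function on $\SM^1$. The integral equals $G_\theta(e^{\imath\varphi})$ modulo $\ZM$, which gives
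\begin{equation}
\label{eq-Scalar}
e^{2\pi\imath f(z)}\,z\;=\;e^{2\pi\imath\,G_\theta(z)}\;,
\qquad
z\in\SM^1\;.
\end{equation}
Each point of $\sigma(U)$ is of the form $e^{\imath\varphi}$ with $\varphi\in[b-2\pi,a]\subset(\theta-2\pi,\theta)$, and for these $\varphi$ the integral vanishes. Hence $f(U)=h_\theta$, so that $f(\widehat{U})\in T(\Aa_d)$ is a self-adjoint lift of $h_\theta$. By Proposition~\ref{prop-Lift} and \eqref{eq-V},
\begin{equation}
\label{eq-Vhat}
\widehat{V}_\theta(t)
\;=\;
\begin{cases}
\widehat{U}(2t)\;, & t\in[0,\pi]\;,\\
e^{2\imath(t-\pi)f(\widehat{U})}\,\widehat{U}\;, & t\in[\pi,2\pi]\;,
\end{cases}
\end{equation}
is a path of unitaries which lifts $V_\theta$ and starts at $\one$. By \eqref{eq-Scalar} it ends at $e^{2\pi\imath\,G_\theta(\widehat{U})}$. The claim is now Theorem~\ref{theo-Abstract} for this lift.
\hfill $\Box$

\vspace{.2cm}

It remains to prove Theorem~\ref{theo-Abstract}. Let us recall how the two maps in it are defined \cite[Proposition~9.1.4 and Theorem~10.1.3]{RLL}. Suspensions are taken over $(0,2\pi)$, the unitization $\Ee^+$ is identified with $\Ee+\CM\one\subset\Bb$, and $p=\diag(\one,0)$.

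\begin{itemize}
\item[(I)] For {\em any} path $W$ of unitaries in $M_2(\Bb)$ with $q(W(t))=\diag(U(t),U(t)^*)$ and $W(0)=W(2\pi)=\one$,
$$
\Ind([t\mapsto U(t)]_1)\;=\;[WpW^*]_0-[p]_0\;\in\;K_0(S\Ee)\;.
$$
\item[(S)] For a unitary $u\in\one+\Ee$ and {\em any} path $Z$ of unitaries in $\one+M_2(\Ee)$ with $Z(0)=\one$ and $Z(2\pi)=\diag(u,u^*)$,
$$
\Theta([u]_1)\;=\;[ZpZ^*]_0-[p]_0\;\in\;K_0(S\Ee)\;.
$$
\end{itemize}

\noindent A path as in (S) always exists. One can take $Z(t)=\diag(u,\one)\,R_t\,\diag(u^*,\one)\,R_t^*$, where $R_t$ is the scalar $2\times2$ rotation matrix with angle $t/4$.

\vspace{.3cm}

\noindent {\bf Proof of Theorem~\ref{theo-Abstract}.} Since $q(\widehat{U}(2\pi))=U(2\pi)=\one$, the unitary $u=\widehat{U}(2\pi)^*$ lies in $\one+\Ee$. Choose $Z$ for this $u$ as in (S) and put
$$
W(t)
\;=\;
Z(t)
\begin{pmatrix}
\widehat{U}(t) & 0\\ 0 & \widehat{U}(t)^*
\end{pmatrix}
\;.
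$$
Then $W(0)=W(2\pi)=\one$, and $q(W(t))=\diag(U(t),U(t)^*)$ because $q(Z(t))=\one$. So $W$ may be used in (I). The diagonal factor commutes with $p$, whence $WpW^*=ZpZ^*$ and
$$
\Ind([t\mapsto U(t)]_1)\;=\;\Theta([u]_1)\;.
$$
This is \eqref{eq-Main}. Finally, if $U(t)$ is differentiable, then $H(t)=-\imath\,U(t)\partial_tU(t)^*=\imath\,(\partial_tU(t))U(t)^*$. Hence $U(t)$ solves \eqref{eq-Evol}, and Proposition~\ref{prop-Lift} shows that the solution of \eqref{eq-EvolHat} is a lift of the required kind.
\hfill $\Box$

\vspace{.2cm}

For loops in $M_n(\Aa)$ the proof is the same with $n\times n$ blocks. A loop based at a scalar $\lambda\one$ is covered by passing to $\overline{\lambda}\,U(t)$, which changes neither its class nor $H(t)$. The equality of bulk and boundary Chern numbers in \cite[Corollary~1]{SS} is derived there from Theorem~\ref{theo-Floquet} and the duality theorems of \cite{PS}. That step does not depend on how Theorem~\ref{theo-Floquet} is proved, and we do not repeat it.

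\section{Boundary conditions for quantum walks}
\label{sec-QW}

A quantum walk $U=e^{-\imath H_N}\cdots e^{-\imath H_1}$ with given self-adjoint $H_n\in\Aa_d$ is the Floquet operator of a piecewise constant Hamiltonian \cite{DFT,SS}. If it has a gap, Theorem~\ref{theo-Floquet} applies to $\widehat{U}=e^{-\imath\widehat{H}_N}\cdots e^{-\imath\widehat{H}_1}$, for any self-adjoint lifts $\widehat{H}_n$. Often, however, the walk is terminated by a reflection rule, which gives another unitary lift of $U$. It is known that such a change can alter the number of edge modes \cite{BMOS,Kar}. The identity \eqref{eq-Scalar} determines the change of the boundary class.

\begin{proposi}
\label{prop-QW}
In the situation of Theorem~\ref{theo-Floquet}, let $\widehat{U}'\in T(\Aa_d)$ be any unitary with $q(\widehat{U}')=U$. Then
$$
[e^{-2\pi\imath\,G_\theta(\widehat{U}')}]_1
\;=\;
\Theta^{-1}\big(\Ind([V_\theta]_1)\big)\;-\;[\widehat{U}^*\widehat{U}']_1
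\;.
$$
\end{proposi}

\noindent {\bf Proof.} For $s\in[0,1]$, the operator $k_s=(1-s)f(\widehat{U}')+sf(\widehat{U})$ is a self-adjoint lift of $h_\theta$. Therefore the unitaries $e^{2\pi\imath k_s}\,\widehat{U}'$ lie in $\one+\Ee_d$. By \eqref{eq-Scalar} they connect $e^{2\pi\imath\,G_\theta(\widehat{U}')}$ to $e^{2\pi\imath\,G_\theta(\widehat{U})}\,\widehat{U}^*\widehat{U}'$. Now pass to $K_1(\Ee_d)$ and use Theorem~\ref{theo-Floquet}.
\hfill $\Box$

\vspace{.2cm}

Thus a change of boundary condition shifts the classes of all gaps by the same element, and the formula of Theorem~\ref{theo-Floquet} holds for $\widehat{U}'$ if and only if $[\widehat{U}^*\widehat{U}']_1=0$.

\appendix

\section{The sign of the suspension map}
\label{app-sign}

The suspension isomorphism depends on an orientation of the interval, see {\it e.g.} \cite[Section~3]{LM}. Let $\Theta_-$ be defined as in (S), but with paths running from $\diag(u,u^*)$ to $\one$. If $Z$ is a path as in (S) for $u^*$, then $Z(t)\,\diag(u,u^*)$ is a path of the new kind for $u$, and both give the same loop of projections. Hence $\Theta_-([u]_1)=\Theta([u^*]_1)$, and \eqref{eq-Main} is equivalent to
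$$
\Theta_-^{-1}\big(\Ind([t\mapsto U(t)]_1)\big)\;=\;[\widehat{U}(2\pi)]_1\;.
$$
So Theorem~1 of \cite{SS} holds as printed with $\Theta_-$, while Theorem~2 of \cite{SS} holds as printed with $\Theta$.

\vspace{.2cm}

The distinction matters already for $\Bb=C([0,1])$, $\Ee=C_0((0,1))$ and $\Aa=\CM^2$. The loop $U(t)=(1,e^{\imath t})$ has the lift $\widehat{U}(t)(x)=e^{\imath tx}$. Its end point generates $K_1(\Ee)\cong\ZM$, so that $[\widehat{U}(2\pi)]_1\not=[\widehat{U}(2\pi)^*]_1$.

\end{document}
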